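# Asymptotic Solution of the Tubular Phase of Anisotropic Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the tubular phase of phantom tethered membranes at large size $L$, keeping the shear modulus that the accepted solution discards. The result is an expansion in a parameter $\varepsilon\propto L^{-1/4}$. It gives a second anisotropy exponent $3/4$ and a third shape exponent: a slice of the tubule has thickness $L^{1/8}$, where simulations suggested a logarithm. The bending rigidity approaches its limit from below as $L^{-1/4}$, so the effective roughness exponent is below 1, as observed. We compute the amplitudes and a universal relation between them, and show that free edges carry a universal tension. For a lattice membrane at arbitrary couplings we prove that an extended state has $\zeta=1$ and $\nu_F\ge 1/4$.

---

A tethered membrane is a two-dimensional network of fixed connectivity that fluctuates in space. Without self-avoidance an isotropic network is flat at low temperature and crumpled at high temperature [1]. Radzihovsky and Toner (RT) predicted that anisotropy opens a *tubular* phase between these two, extended along $y$ and crumpled along $x$ [2,3]. For an $L\times L$ membrane they found a radius $R_\perp\sim L^{\nu_F}$ with $\nu_F=1/4$, and undulations of the axis $h_{rms}\sim L^\zeta$ with $\zeta=1$.

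Bowick, Falcioni and Thorleifsson (BFT) observed this phase by Monte Carlo simulation and measured $\nu_F=0.305(14)$ and $\zeta=0.895(60)$ [4]. They also cut the tubule into slices of fixed $y$ and reported that the squared thickness of a slice grows as $\ln L$. Later runs gave $\nu_F=0.269(7)$ and $\zeta=0.859(40)$ [5]. The Flory exponent moved towards the prediction, but the roughness exponent stayed well below it.

The standard theory writes $\mathbf r=(y+u,\mathbf h)$, where $\mathbf h$ has $d_c=2$ components. In the rotation-invariant form of Bowick and Travesset (BT) [6], with $k_BT=1$, the free energy is

$$
F=\frac12\int dx\,dy\,\Big[K(\partial_x\mathbf h)^2+\kappa(\partial_y^2\mathbf h)^2+\mu(\partial_xu+\partial_x\mathbf h\cdot\partial_y\mathbf h)^2+g\big(\partial_yu+\tfrac12(\partial_y\mathbf h)^2\big)^2\Big]+\cdots . \tag{1}
$$

The shear modulus $\mu$ is irrelevant by power counting [3,6]. BT set it to zero and solved the model exactly, recovering RT's exponents and RT's anomalous softening of $g$.

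This step is delicate. At $\mu=0$ neighbouring lines of the membrane slide freely along the axis, so a slice has no definite thickness. Moreover, $\mu$ and $g$ have scaling dimensions $-1/2$ and $+1/2$, so their product is marginal. We shall see that it gives $\kappa$ a logarithmic divergence at one loop.

In this paper we solve the theory with $\mu>0$. The small parameter is

$$
\varepsilon=\mu^{1/2}K^{-5/8}\kappa^{-3/8}L^{-1/4}, \tag{2}
$$

where the moduli take their infinite-volume values. Let $U^2$ be the variance, within a slice, of the displacement along the local axis. Let $L\kappa_L$ be the bending stiffness of the whole tubule. For a membrane in three dimensions that is periodic in $x$ and has free ends, we find

$$
R_\perp^2\simeq\frac{0.235\,L^{1/2}}{K^{3/4}\kappa^{1/4}},\qquad
U^2\simeq\frac{0.171}{K\kappa\,\varepsilon}\propto L^{1/4},\qquad
\kappa_L=\kappa\,[1-2.61\,\varepsilon+o(\varepsilon)] . \tag{3}
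$$

The first law is that of RT. To our knowledge the other two are new. They imply the universal relation

$$
K\,U^2\,(\kappa-\kappa_L)\to0.44 . \tag{4}
$$

We then treat free edges, as used by BFT, and finally prove bounds on $\zeta$ and $\nu_F$ without perturbation theory.

Equations (3) and (4) are derived by power counting to all orders in the field theory (1), at the usual standard for that subject. The bounds are a theorem. Both take the membrane to be extended, which is what BFT observed; we do not prove that it is.

Our method rests on a separation of two lengths. The same idea underlies the theory of tension propagation in stiff polymers, in particular the multiple-scale analysis of Hallatschek, Frey and Kroy [7].

We now give the derivation. Write $\mathbf h=\mathbf h_0(y)+\tilde{\mathbf h}$ and $u=u_0(y)+\tilde u-\partial_y\mathbf h_0\cdot\tilde{\mathbf h}$, where the fields with a tilde have zero mean over $x$. This change of variables has unit Jacobian and passes to the frame that follows the centre line. That line then enters only through its curvature $\mathbf c=\partial_y^2\mathbf h_0$.

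Decouple the $g$ term with a field $s$, so that $is$ is the tension. Because the ends are free, the integral over $u_0$ removes the modes of $s$ with $q_x=0$. We obtain

$$
F=\frac12\int\Big[K(\partial_x\tilde{\mathbf h})^2+\kappa(\partial_y^2\tilde{\mathbf h})^2+\kappa\mathbf c^2+\mu(\partial_x\tilde u)^2+\frac{s^2}{g}
+2is\big(\partial_y\tilde u+\tfrac12(\partial_y\tilde{\mathbf h})^2-\mathbf c\cdot\tilde{\mathbf h}\big)\Big]. \tag{5}
$$

Here we have left out the terms containing $\mu\,\partial_x\tilde{\mathbf h}\cdot\partial_y\tilde{\mathbf h}$ and the dots in (1). We return to them below.

At fixed $s$ all the other fields are Gaussian. The field $\tilde{\mathbf h}$ has propagator $G(p)=(Kp_x^2+\kappa p_y^4)^{-1}$ with $p_x\neq0$, and $\mathbf c$ is white noise. Integrating them out together with $\tilde u$ gives the propagators of $s$ and $\tilde u$:

$$
D(q)=\Big[\frac1{g(q)}+\frac{q_y^2}{\mu q_x^2}\Big]^{-1},\qquad
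G_u(q)=\frac1{\mu q_x^2+g(q)\,q_y^2},\qquad
\frac1{g(q)}=\frac1g+\chi(q). \tag{6}
$$

The function $\chi$ is the bubble of Refs. [3,6]. We need it at $q_y=0$ and $q_x=2\pi j/L$:

$$
\chi_j=\frac{d_c}{2L}\sum_{p_x}\int\frac{dp_y}{2\pi}\,p_y^4\,G(p_x,p_y)\,G(q_x-p_x,p_y).
$$

The terms $p_x=0$ and $p_x=q_x$ come from the vertex $s\,\mathbf c\cdot\tilde{\mathbf h}$. Partial fractions give

$$
\int\frac{dp}{2\pi}\frac{p^4}{(A^2+p^4)(B^2+p^4)}=\frac1{2\sqrt2\,(\sqrt A+\sqrt B)(A+B)} ,
$$

and therefore $\chi_j=\chi_*B_j$, where

$$
\chi_*=\frac{d_c\,L^{1/2}}{16\pi^{3/2}K^{3/4}\kappa^{5/4}},\qquad
B_j=\sum_{l\in\mathbb Z}\frac1{\big(\sqrt{|l|}+\sqrt{|j-l|}\big)\big(|l|+|j-l|\big)} . \tag{7}
$$

For large $j$, $B_j\simeq\pi/\sqrt{2j}$, so $\chi\propto|q_x|^{-1/2}$. By (6), both $s$ and $\tilde u$ are concentrated in the wedge

$$
|q_y|\lesssim|q_x|\sqrt{\mu\chi}\propto|q_x|^{3/4}. \tag{8}
$$

The transverse modes occupy the much wider region $|q_y|\lesssim|q_x|^{1/2}$. The tubule thus has two correlation lengths along its axis, $L^{1/2}$ for its shape and $L^{3/4}$ for its tension.

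The ratio of these lengths controls every higher order. Measure $x$ in units of $L$ and $y$ in units of $\ell=(\kappa L^2/K)^{1/4}$. Measure $\tilde{\mathbf h}$, $\tilde u$ and $s$ in units of $(L/K\ell)^{1/2}$, $(K\kappa)^{-1/2}$ and $\kappa/\ell^2$. Every coefficient in (5) becomes 1, except that $\mu$ becomes $\varepsilon^2$ and $1/g$ becomes $\varepsilon^2K^2\kappa^2/\mu g$.

In these units, regard each closed or open chain of $\tilde{\mathbf h}$ and $\mathbf c$ lines as a vertex for $s$. These vertices do not depend on $\varepsilon$. They have no infrared singularity, because $|p_x|\ge2\pi$ on every $\tilde{\mathbf h}$ line. At fixed $q_x$ the propagator obeys

$$
D(q)\le\frac{C}{1+q_y^2/\varepsilon^2},\qquad\text{so}\qquad\int dq_y\,D(q)=O(\varepsilon).
$$

Take a diagram with $n$ loops of $s$ lines and choose a spanning tree. The $n$ lines outside the tree carry independent momenta $q_y$, and each gives a factor $\varepsilon$. The lines of the tree are bounded. Hence the diagram is $O(\varepsilon^n)$. As usual, the ultraviolet parts of the sums over $q_x$ renormalize the local couplings of (1).

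It remains to check the omitted local terms. The only relevant one is linear in the strain, and its coefficient vanishes because no force acts on the ends. Rescaling shows that each of the others carries at least one factor $\varepsilon^2$. It also carries at least one such factor for every $\tilde u$ that is not differentiated in $y$. By (6), $\tilde u=O(\varepsilon^{-1/2})$ and $\partial_y\tilde u=O(1)$. The omitted terms are therefore $O(\varepsilon^{3/2})$, and none affects order $\varepsilon$.

We can now read off the observables. At leading order $\tilde{\mathbf h}$ is Gaussian, and

$$
R_\perp^2=\frac{d_c}{L}\sum_{q_x\ne0}\int\frac{dq_y}{2\pi}\,G(q)=\frac{d_c\,\zeta_R(3/2)\,L^{1/2}}{4\pi^{3/2}K^{3/4}\kappa^{1/4}} ,
$$

where $\zeta_R$ is Riemann's function. The thickness is the same integral of $G_u$, without the factor $d_c$. In the wedge we may replace $g(q)$ by $g_j=(1/g+\chi_j)^{-1}$, which gives

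$$
U^2=\frac1{2\pi}\sum_{j\ge1}\frac1{j\sqrt{\mu g_j}} . \tag{9}
$$

Only one diagram with a single $s$ loop corrects the coefficient of $\mathbf c^2$. It joins two vertices $s\,\mathbf c\cdot\tilde{\mathbf h}$ by an $s$ line and an $\tilde{\mathbf h}$ line. There is no tadpole, since $s$ has no mode with $q_x=0$. In the wedge $G\simeq1/Kq_x^2$, so

$$
\kappa_L=\kappa_0+\frac1L\sum_{q_x\ne0}\int\frac{dq_y}{2\pi}\,D(q)\,G(q)
=\kappa_0+\frac1{2\pi K}\sum_{j\ge1}\frac{\sqrt{\mu g_j}}{j} . \tag{10}
$$

The sums stop at a microscopic cutoff $j\propto L$, and $\kappa_0$ is the rigidity at that cutoff. Equation (10) is the beam formula, modulus times squared radius, applied to each mode.

There are two regimes. As long as $g\chi_1\ll1$ we have $g_j\simeq g$, and

$$
U^2\simeq\frac{\ln L}{2\pi\sqrt{\mu g}},\qquad
\kappa_L\simeq\kappa_0+\frac{\sqrt{\mu g}}{2\pi K}\,\ln L . \tag{11}
$$

The first law is the one BFT reported. The second is the one-loop divergence mentioned above.

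Since $\chi_1\propto L^{1/2}$, this regime always ends, and then $g_j\simeq1/\chi_j$. The softening of $g$ makes the infrared end of the sum (10) converge, and this is what keeps $\kappa$ finite. The part of the sum that depends on the cutoff is independent of $L$ and is absorbed into $\kappa$. We are left with

$$
U^2=\frac{\alpha_1}{2\pi}\sqrt{\frac{\chi_*}{\mu}},\qquad
\kappa-\kappa_L=\frac{\alpha_2}{2\pi K}\sqrt{\frac{\mu}{\chi_*}}, \tag{12}
$$

where

$$
\alpha_1=\sum_{j\ge1}\frac{\sqrt{B_j}}{j},\qquad
\alpha_2=\lim_{J\to\infty}\Big[4\Big(\frac{\sqrt2}{\pi}\Big)^{1/2}J^{1/4}-\sum_{j\le J}\frac1{j\sqrt{B_j}}\Big].
$$

Direct summation gives $B_1=2.979$ and $B_2=1.772$. For larger $j$, the Euler–Maclaurin correction at the two cusps of the summand in (7) gives $B_j\simeq\pi/\sqrt{2j}-4\zeta_R(-\tfrac12)\,j^{-2}$. With $\zeta_R(5/4)=4.595$ and $\zeta_R(3/4)=-3.441$, we get $\alpha_1\approx7.15$ and $\alpha_2\approx2.45$.

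Setting $d_c=2$ yields (3). The constant in (4) is $\alpha_1\alpha_2/4\pi^2$, in every embedding dimension.

These results bear directly on the quantities measured in [4,5]. Since $U\ll R_\perp$, the smallest eigenvalue of the shape tensor of a slice is the variance of $\tilde u$ left after a linear fit to the two components of $\tilde{\mathbf h}$. At a given $y$ these fields are asymptotically independent. On average the fit therefore removes no more than the two largest modes of $\tilde u$, which make up a fraction $\sqrt{B_1}/\alpha_1\approx0.24$ of $U^2$. The smallest eigenvalue thus grows as $L^{1/4}$, and its logarithmic growth is a transient.

The centre line is a worm-like chain of stiffness $L\kappa_L$. When it is nearly straight, its mean square distance from the best straight line is $h_{rms}^2=d_cL^2/420\kappa_L$. The effective roughness exponent is then

$$
\zeta_{\rm eff}=1-\frac12\,\frac{d\ln\kappa_L}{d\ln L}<1 . \tag{13}
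$$

The deficit decays as $1/\ln L$ in the regime (11) and only as $L^{-1/4}$ afterwards. Ordinary power counting in $\mu$ and $1/g$ would have given $L^{-1/2}$.

The deficit and the growth of the thickness are tied together. The product

$$
K\,\frac{d\kappa_L}{d\ln L}\,\frac{dU^2}{d\ln L}
$$

equals $1/4\pi^2\approx0.025$ in the first regime and $\alpha_1\alpha_2/64\pi^2\approx0.028$ in the second. The sign and slow decay in (13) agree with the simulations. We have not fitted their data, which were taken with free edges.

Free edges change the amplitudes already at leading order. The edges fluctuate more than the interior and so store more length, yet all lines of the membrane must have the same extension. A mean tension $\sigma(x)=\langle is\rangle$ therefore develops, with $\int\sigma\,dx=0$.

The tension is uniform over $1/\varepsilon$ transverse correlation lengths. Its profile is consequently the saddle point of

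$$
\mathcal W[\sigma]=\frac{d_c}2\int\frac{dk}{2\pi}\,\ln\det\big[-K\partial_x^2+\kappa k^4+k^2\sigma(x)\big],
$$

taken with Neumann conditions. This functional is concave, so the saddle point is its maximum. A similar self-consistent potential appears at surfaces of the large-$N$ vector model [8].

Suppose each edge carries a concentrated tension $f\sqrt{K\kappa}$. At large $k$, each edge adds $\ln(1+f)$ to $\ln\det$, and the compensating compression of the interior adds $-f/2$. This contribution is independent of $k$, so it dominates the integral and forces $f=1$. Free edges therefore carry the tension $\sqrt{K\kappa}$, whatever their microscopic structure.

In the units used above, the remaining problem for $\sigma$ contains no parameter. The exponents of $R_\perp$ and $U$ are thus unchanged. Second-order perturbation theory in $k^2\sigma$ shows that the lowest eigenvalue of the operator is $\kappa_{\rm rod}k^4$ at small $k$, with

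$$
\kappa_{\rm rod}=\kappa-\frac1{KL}\int_0^Ldx\,\Big(\int_0^x\sigma\Big)^2<\kappa .
$$

The compression cannot make the tubule coil. If $\kappa_{\rm rod}$ vanished, the derivative of $\mathcal W[\lambda\sigma]$ at $\lambda=1$ would contain $-\int dk/k^2=-\infty$, which is impossible at a maximum. The same argument excludes a zero eigenvalue at $k\neq0$. Hence $\zeta=1$, and $\kappa_{\rm rod}/\kappa$ is a universal number strictly between 0 and 1. We have not computed this number, nor the term of order $\varepsilon$ for free edges.

One may still ask whether effects beyond perturbation theory could make $\zeta<1$ asymptotically. We now exclude this for a lattice membrane with the symmetries of (1). It consists of semiflexible chains cross-linked by Gaussian springs:

$$
\mathcal H=\frac12\sum_{i}\Big[K|\nabla_x\mathbf r|^2+g|\nabla_y\mathbf r-\mathbf n|^2+\kappa|\nabla_y\mathbf n|^2\Big],\qquad \mathbf r\in\mathbb R^3,\quad|\mathbf n|=1 . \tag{14}
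$$

From here on $K,g,\kappa>0$ are bare couplings. There are $N=L^2$ sites $i=(x,y)$. We set $\mathbf r=\mathbf Ry/L+\boldsymbol\rho$, with $\boldsymbol\rho$ and $\mathbf n$ periodic and $\sum\boldsymbol\rho=0$. The end-to-end vector $\mathbf R$ is integrated freely.

Let $\bar{\mathbf n}=N^{-1}\sum\mathbf n_i$ and $m^2=\langle|\bar{\mathbf n}|^2\rangle$. Then $\langle|\mathbf R|^2\rangle=m^2L^2+3/g$, so $m$ measures the extension. Using unitary Fourier transforms, define

$$
h_{rms}^2=\frac1N\sum_{k_x=0}\Big\langle\Big|\frac{\bar{\mathbf n}}{|\bar{\mathbf n}|}\times\boldsymbol\rho_k\Big|^2\Big\rangle,\qquad
W^2=\frac1N{\sum_k}'\langle|\boldsymbol\rho_k|^2\rangle .
$$

The primed sum omits the modes with $k_x=0$ and $|k_y|<\frac12L^{-1/2}$. Thus $W$ is the width of the tubule, measured from each node to the point of the smoothed centre line with the same $y$.

**Theorem.** *The mean square radius of a slice is at most $L/4K$. If $m\ge m_0>0$, then for all large $L$*

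$$
\frac{c\,L}{\sqrt{\ln L}}\le h_{rms}\le CL,\qquad W\ge\frac{c\,L^{1/4}}{\sqrt{\ln L}} ,
$$

*where $c,C>0$ depend only on $K,g,\kappa,m_0$.*

The proof combines Gaussian domination [9], which is available in the $x$ direction only, with Mermin's classical Bogoliubov inequality [10].

*Proof.* Put $\hat p=2\sin(p/2)$, $a=K\hat p_x^2$, $b=g\hat p_y^2$ and $S(p)=\frac13\langle|\mathbf n_p|^2\rangle$. Then $\sum_pS(p)=N/3$.

Given $\mathbf n$, the field $\boldsymbol\rho$ is Gaussian, and

$$
\langle|\boldsymbol\rho_p|^2\rangle=\frac{3gb\,S(p)}{(a+b)^2}+\frac3{a+b}. \tag{15}
$$

In particular $h_{rms}\le CL$. Integrating out $\mathbf r$ leaves the energy $\mathcal H_n=\frac12\sum_p\omega(p)|\mathbf n_p|^2$, where

$$
\omega=\kappa\hat p_y^2+w,\qquad w=\frac{ga}{a+b},\qquad w(0)=0 .
$$

*Gaussian domination.* The centres of mass of the chains decouple and are exactly Gaussian. Fix $\mathbf R$. On the remaining coordinates of one chain, let $V$ be multiplication by the weight of that chain, integrated over its $\mathbf n$. Let $P$ be convolution with $e^{-K|\cdot|^2/2}$.

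The operator $\mathcal T=P^{1/2}VP^{1/2}$ is positive and trace class. Shifting $\nabla_x\mathbf r$ by a field $f$ with zero mean along each chain inserts unitary translations $\tau_{f_x}$. Hölder's inequality for traces gives

$$
Z(f)={\rm Tr}\prod_x(\mathcal T\tau_{f_x})\le{\rm Tr}\,\mathcal T^L=Z(0).
$$

Integrate over $\mathbf R$ and expand to second order in $f$. This gives $\langle|\boldsymbol\rho_p|^2\rangle\le3/a$ for $p_x\ne0$, and summing over $p$ proves the bound on slices. Comparison with (15) gives

$$
S(p)\le1/w(p)\qquad(p_x\ne0,\ p_y\ne0). \tag{16}
$$

*Bogoliubov inequality.* Let $X$ generate the rotation of each $\mathbf n_i$ about $\mathbf e_3$ through the angle $\alpha_i=\cos(k\cdot i+\phi)$. Put $\mathbf A=\sum\alpha_i\mathbf n_i$ and $Q=\mathbf e_3\cdot(\bar{\mathbf n}\times\mathbf A)$. Integration by parts and the Schwarz inequality give $\langle XQ\rangle^2\le\langle Q^2\rangle\langle X^2\mathcal H_n\rangle$, where the brackets now include a uniform average over $\phi$. With $\perp$ denoting projection orthogonal to $\mathbf e_3$,

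$$
XQ=\bar{\mathbf n}^\perp\!\cdot\sum_i\alpha_i^2\mathbf n_i^\perp-\frac{|\mathbf A^\perp|^2}{N},\qquad
X^2\mathcal H_n=-\frac12\sum_{ij}\omega_{ij}(\alpha_i-\alpha_j)^2\,\mathbf n_i^\perp\!\cdot\mathbf n_j^\perp .
$$

Using rotation invariance, we obtain

$$
\Big[\frac{Nm^2}3-S(k)\Big]^2\le\frac N6\,T(k)\,I(k). \tag{17}
$$

Here $T(k)=\langle|\bar{\mathbf n}\times\mathbf n_k|^2\rangle\le3S(k)$, and

$$
I(k)=\sum_pS(p)\big[\tfrac12\omega(p+k)+\tfrac12\omega(p-k)-\omega(p)\big]\ge0 .
$$

*Bound on $I$.* Take $k_x=0$ or $k_x=2\pi/L$. The bending term contributes at most $\kappa Nk_y^2/3$. In the term with $w$, the modes with $p_y=0$ and $p_x\ne0$ contribute at most zero, because $w$ takes its maximum $g$ there.

For the other modes with $p_x\ne0$, put $v=a+b$. Let $v_\pm$ be its values at $(p_x,p_y\pm k_y)$, and let $\delta_\pm=v_\pm-v$. Then

$$
\frac v{v_\pm}-1=-\frac{\delta_\pm}{v}+\frac{\delta_\pm^2}{vv_\pm},\qquad
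\delta_++\delta_-=2g\hat k_y^2\cos p_y,\qquad
\delta_\pm^2\le2g\hat k_y^2(v+v_\pm).
$$

The last bound holds because $|\hat p_y|$ changes by at most $|\hat k_y|$. It follows that

$$
\frac12\Big(\frac v{v_+}+\frac v{v_-}\Big)-1\le E:=g\hat k_y^2\Big(\frac3v+\frac1{v_+}+\frac1{v_-}\Big).
$$

The shift of $p_x$ multiplies $a$, and hence $w$, by at most $1+3\eta$, where $\eta=|\hat k_x/\hat p_x|\le1$. By (16), each of these modes contributes at most $4E+3\eta$ to $I$.

The sums of $1/v$ and of $1/|\hat p_x|$ over all $p$ with $p_x\neq0$ are $O(N\ln L)$. Adding the modes with $p_x=0$, we have

$$
I(k)\le CN\ln L\,\big(k_y^2+k_x\big)+\sum_{p_y}S(0,p_y)\,w(k_x,p_y+k_y). \tag{18}
$$

*Roughness.* Take $k=(0,2\pi j/L)$, so that the last sum in (18) vanishes. By the sum rule, some $j\le1+m^{-2}$ has $S(k)\le Nm^2/6$. For this $j$ we have $I(k)\le C\ln L$, and (17) gives $T(k)\ge cN/\ln L$. Conditioning on $\mathbf n$ as in (15), we find

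$$
h_{rms}^2\ge\frac{T(k)}{N\hat k_y^2}\ge\frac{cL^2}{\ln L}.
$$

*Width.* Let $\Sigma$ be the sum of $S(0,p_y)/N$ over the band $\frac12\le|p_y|L^{1/2}\le3$. If $\Sigma\ge L^{-1/2}$, then (15) gives $W^2\ge L^{1/2}/3$, and we are done.

Otherwise take $k_x=2\pi/L$ and average (18) over $1\le k_yL^{1/2}\le2$. The number of these wave vectors is of order $L^{1/2}$. For $p_y$ outside the band, $w\le C/L$. For $p_y$ inside it, the sum of $w$ over $k_y$ is bounded by a constant. The average of $I$ is therefore at most

$$
C\big(L\ln L+N/L+N\Sigma L^{-1/2}\big)\le C'L\ln L .
$$

At least half of these $k$ have $I(k)\le2C'L\ln L$. For each of them, (17) gives

$$
S(k)\ge\min\Big(\frac{Nm^2}6,\ \frac{Nm^4}{18\,I(k)}\Big)\ge\frac{cL}{\ln L}.
$$

By (15), each has $\langle|\boldsymbol\rho_k|^2\rangle\ge cL^2/\ln L$. Summing over them gives $W^2\ge cL^{1/2}/\ln L$. ∎

The logarithm in the theorem has the same origin as the one in (11). The proof shows that $\kappa_L$ cannot grow faster than this at any coupling, and the expansion shows that the growth in fact saturates.

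To summarize, the phantom tubule has two anisotropy exponents, $1/2$ and $3/4$. Its radius, slice thickness and undulations scale as $L^{1/4}$, $L^{1/8}$ and $L$. The leading correction to its rigidity is $L^{-1/4}$, and its sign is that of the reported deficit in $\zeta$.

Two extensions seem worthwhile. Relation (4) has no adjustable parameter and could be tested by simulating membranes that are periodic in $x$; for free edges one must first solve for the profile $\sigma(x)$. It also remains open to prove that $m$ stays positive for the model (14) at low temperature, which would remove the hypothesis from the theorem.
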